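# Rational surfaces with global vector fields and discrete automorphism group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the restricted Lie algebras of global vector fields on smooth projective rational surfaces with discrete automorphism group, in every characteristic $p>0$ and with no bound on the Picard number. When the automorphism group is also infinite, we classify the whole group scheme of cohomologically trivial automorphisms. Its identity component is $\mu_{p^n}$ or $\alpha_{p^n}$, and every possibility occurs, for every $p$, on a surface with an automorphism of positive entropy. Every rational surface with a vector field has a blow-up carrying both a vector field and such an automorphism. The least Picard number needed grows like $\log p$ for $\mu_p$ and like $p$ for $\alpha_p$.

## 1. Introduction

A vector field survives the blow-up of a point if it vanishes there, and a one-parameter group survives if it fixes the point. In characteristic zero these conditions agree. Over an algebraically closed field $k$ of characteristic $p>0$ they do not, and repeated blow-ups can destroy every one-parameter group while keeping some vector fields. The result is a rational surface $X$ with $H^0(X,T_X)\neq0$ whose automorphism group is *discrete*, meaning that the identity component $\operatorname{Aut}^0_X$ of its automorphism scheme is finite.

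Neuman [Neu] gave an example in characteristic $2$. Discussing it, Dolgachev and Duncan [DD] asked for a classification of the infinitesimal group schemes that act on rational surfaces. Martin [Mar] asked, for general varieties, about the dimension of $H^0(X,T_X)$ and the linear reductivity and length of $\operatorname{Aut}^0_X$.

The known classifications concern at most nine blown-up points. Martin and Stadlmayr [MS] treated weak del Pezzo surfaces, and Stadlmayr [Sta] treated rational (quasi-)elliptic surfaces for $p\neq2$. In their lists, a finite non-trivial $\operatorname{Aut}^0_X$ is one of $\alpha_2,\mu_2,\mu_3,\mu_5$.

From ten points on, automorphisms may have *positive entropy*, that is, spectral radius greater than $1$ on $\operatorname{Pic}(X)$. Let $\operatorname{Aut}^{\rm ct}_X$ be the group scheme of *cohomologically trivial* automorphisms, the kernel of the action on $\operatorname{Pic}(X)$. Harbourne [Har] proved that this kernel has finitely many points if the image is infinite. His theorem does not detect vector fields. The groups of points were determined for rational genus-one surfaces by Dolgachev and Martin [DM], and studied for complex rational surfaces by Catanese and Liu [CL].

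In this article, we allow any number of points, in any position. All surfaces are smooth and projective over $k$, and $p\geq0$ unless stated otherwise. A rational surface is *of infinite type* if it, or one of its smooth blow-downs, contains infinitely many $(-1)$-curves. This holds whenever $\operatorname{Aut}(X)$ is infinite and discrete, and whenever some automorphism has positive entropy (Corollary 2.5).

**Main Theorem.** *Let $X$ be a rational surface over $k$.*

**(A)** *Let $p>0$. If $\operatorname{Aut}(X)$ is discrete, the Frobenius kernel of $\operatorname{Aut}_X$ appears in Table 1. For every $p$, each entry is $\operatorname{Aut}^0_X$ for some rational surface $X$.*

**(B)** *If $X$ is of infinite type, $\operatorname{Aut}^{\rm ct}_X$ appears in Table 2. Each entry is $\operatorname{Aut}^{\rm ct}_X$ for a rational surface $X$ on which it commutes with an automorphism of positive entropy.*

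| Nº | Frobenius kernel | $h^0(X,T_X)$ | $\operatorname{Aut}(X)$ can be infinite |
|---|---|---|---|
| 1 | $\alpha_p^n$, $n\geq0$ | $n$ | exactly for $n\leq1$ |
| 2 | $\alpha_p^n\rtimes\mu_p$, $n\geq0$ | $n+1$ | exactly for $n=0$ |

*Table 1. Rational surfaces with discrete automorphism group.*

| Nº | $\operatorname{Aut}^{\rm ct}_X$ | $\operatorname{Aut}^0_X$ | $h^0(X,T_X)$ | $p$ |
|---|---|---|---|---|
| 1 | $\mu_m$ | trivial | 0 | any |
| 2 | $V\rtimes\mu_m$, $V\neq0$ | trivial | 0 | $>0$ |
| 3 | $\mu_{p^nm}$, $n\geq1$ | $\mu_{p^n}$ | 1 | $>0$ |
| 4 | $(\alpha_{p^n}\times V)\rtimes\mu_m$, $n\geq1$ | $\alpha_{p^n}$ | 1 | $>0$ |

*Table 2. Rational surfaces of infinite type.*

In Table 1, $\mu_p$ acts by scalars. The Frobenius kernel carries the same information as the restricted Lie algebra $H^0(X,T_X)$. In Table 2, $m\geq1$ is invertible in $k$, and $V$ is a finite subgroup of $(k,+)$ stable under the $m$-th roots of unity. Its entries are the finite subgroup schemes of the affine group $\{t\mapsto\zeta t+u\}$ whose Lie algebra has dimension at most one.

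The examples with positive entropy dominate all rational surfaces with vector fields.

**Theorem 1.1.** *Let $p>0$, and let $v\neq0$ be a vector field on a rational surface $S$ with $v^p\in kv$. Then $v$ lifts to a blow-up of $S$ on which it is preserved by an automorphism of positive entropy.*

Such a $v$ exists whenever $H^0(S,T_S)\neq0$ [RS]. The bound $p\leq5$ seen in [Sta] is replaced by bounds in terms of the Picard number $\rho$.

**Theorem 1.2.** *Let $\rho(G)$ be the least Picard number of a rational surface with a faithful $G$-action and an automorphism of positive entropy. Then*
$$p+2\leq\rho(\alpha_p)\leq10p+10,\qquad 3+\tfrac12\log_2p\leq\rho(\mu_p)\leq54+36\log_2p.$$
*The lower bounds hold for all surfaces of infinite type. In particular, for these surfaces $\operatorname{Aut}^0_X$ is linearly reductive if $p\geq\rho(X)-1$.*

We note two consequences, the second of which uses the classification in [Sta].

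**Corollary 1.3.** *A surface with an automorphism of positive entropy is abelian or satisfies $h^0(X,T_X)\leq1$.*

**Corollary 1.4.** *Let $p\geq5$ and let $X$ be a rational surface with $H^0(X,T_X)\neq0$. Every automorphism that acts with infinite order on $\operatorname{Pic}(X)$ has positive entropy.*

Section 2 contains the preliminaries. Section 3 proves (A) and shows that Table 2 is complete. For vector fields that are generically proportional, the restriction in (A) is essentially contained in the work of Schröer and Tziolas [ST]. The new ingredient is Proposition 3.1, which integrates suitable pairs of generically independent vector fields to a $\mathbb G_a$-action.

Section 4 constructs the automorphisms. The idea of lifting maps that fix each other's base points is due to Blanc [Bla] and Lesieutre [Les], and our additive maps resemble those of Bedford and Kim [BK]. We use commutators of maps that agree with the identity to high order along prescribed fibers. This lets us prescribe either the group scheme or the initial surface.

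**Remark 1.5.** Among surfaces with discrete automorphism group, the Main Theorem answers the question of Dolgachev and Duncan for group schemes of height one, and in all heights when $\operatorname{Aut}(X)$ is infinite. We do not classify the group schemes of greater height on surfaces that are not of infinite type.

## 2. Generalities: rational surfaces and automorphisms

A *blow-up* of $S$ is a surface with a birational morphism to $S$. Its *centers*, like the base points of a birational map, may be infinitely near. We write $Q=\mathbb P^1\times\mathbb P^1=\mathbb F_0$. Fixed points and stabilizers are scheme-theoretic.

### 2.1. Automorphism schemes and blow-ups

**Lemma 2.1.** *If $X\to S$ is the blow-up of a rational surface in a point $P$, then $\operatorname{Aut}^{\rm ct}_X$ is the stabilizer of $P$ in $\operatorname{Aut}^{\rm ct}_S$.*

For identity components, this is [MS, Lemma 2.11], which rests on Blanchard's Lemma. On $k$-points it is clear. Note also that $\operatorname{Aut}^{\rm ct}_X$ preserves every negative curve, since such a curve is alone in its linear system.

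For a finite group scheme $G$, a *$G$-surface* is a rational surface $S$ with a homomorphism $G\to\operatorname{Aut}^{\rm ct}_S$. Two $G$-surfaces are *equivalent* if some $G$-surface is an equivariant blow-up of both. This relation is transitive, since one can blow up the union of two sets of fixed centers.

**Lemma 2.2.** *Let $\varphi\colon S\dashrightarrow S'$ be an equivariant birational map of $G$-surfaces. If all curves contracted by $\varphi^{-1}$ are $G$-stable, then all base points of $\varphi$ are fixed. In particular, $S$ and $S'$ are equivalent.*

*Proof.* If $P\in S$ is a base point, then $\varphi^{-1}$ contracts a curve to $P$. The reduced point $P$ is the scheme-theoretic image of a $G$-stable open part of that curve under an equivariant morphism. Hence it is fixed. Blow it up and repeat. ∎

We write $g\equiv\mathrm{id}\bmod I$ if $g$ restricts to the identity on the subscheme with ideal $I$.

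**Lemma 2.3.** *Let $g$ be an automorphism of an open subset of a surface with $g\equiv\mathrm{id}\bmod I^n$, where $n\geq2$. Then $g$ lifts to the blow-up of any point of $V(I)$, and the lift satisfies $g\equiv\mathrm{id}\bmod(I\mathcal O)^{n-1}$.*

*Proof.* The map $g$ fixes the point and its tangent space. In a chart $(x,y/x)$ of the blow-up we have $I\mathcal O\subseteq(x)$. Thus $g^*x=x(1+\alpha)$ and $g^*y=x(y/x+\beta)$ with $\alpha,\beta\in(I\mathcal O)^{n-1}$. ∎

*Standard coordinates* $(x,y)$ on $\mathbb F_n$ identify $\mathbb A^2$ with the complement of a minimal section $\sigma=\{y=\infty\}$ and a fiber $F_\infty=\{x=\infty\}$. The stabilizer in $\operatorname{Aut}^{\rm ct}_{\mathbb F_n}$ of $O=\sigma\cap F_\infty$ is
$$B_n=\{(x,y)\mapsto(ax+b,\ cy+R(x))\ :\ \deg R\leq n\}.$$
If $\rho(X)\geq3$, then $X$ is a blow-up of some $\mathbb F_n$. Place the first center on $F_\infty$, and at $O$ if $n=0$. Then $\operatorname{Aut}^{\rm ct}_X\subseteq B_n$.

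The group $B_n$ is trigonalizable, which has two consequences for a subgroup scheme $G$ [Mil, Chapter 16]. First, every non-zero representation of $G$ contains an invariant line. Second, $G$ is the semidirect product of its unipotent part and a diagonalizable group scheme, and the latter lies in the diagonal torus $T$ after a change of standard coordinates.

### 2.2. Surfaces of infinite type

**Lemma 2.4.** *Let $F$ be the fiber class of a $\mathbb P^1$-fibration on a rational surface $X$.*

1. *For each $a$, only finitely many $(-1)$-curves $E$ satisfy $E.F\leq a$.*
2. *If some $(-1)$-curve satisfies $E.F\geq2$, then $X$ is a blow-up of $Q$.*

*Proof.* (1) The classes $K_X$ and $F$ span a hyperbolic plane, whose orthogonal complement is negative definite. There are finitely many possible projections of $E$ to this plane, and each determines the square of the other projection.

(2) This is the classical Noether–Fano argument. Put $a=E.F$. As $K_X.F=-2$, the multiplicities of the $(-1)$-curves in a reducible fiber add up to at least $2$. So one of them meets $E$ with multiplicity at most $a/2$. Contracting such curves repeatedly gives $X\to\mathbb F_n$ such that the image $\bar E$ has multiplicities $m_i\leq a/2$ at the centers.

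Write $K_{\mathbb F_n}+\frac2a\bar E\equiv\gamma F$. Then
$$-1-\tfrac2a=(K_X+\tfrac2aE).E=\gamma a+\sum_i\bigl(1-\tfrac{2m_i}a\bigr)m_i,$$
so $\gamma<0$. On the other hand, $\gamma=n-2+2m_0/a$, where $m_0=\bar E.\sigma\geq0$. Hence either $n=0$ and we are done, or $n=1$ and $2m_0<a$.

Let $n=1$. If a center lies outside $\sigma$, then $X$ dominates $Q$. Otherwise, contracting $\sigma$ turns $\bar E$ into a plane curve of degree $d=a+m_0>3m_0$, and all its multiplicities are at most $m_0$. This gives the contradiction
$$d^2+1=\sum_{i\geq0}m_i^2\leq m_0\sum_{i\geq0}m_i=m_0(3d-1)<d^2.\qquad∎$$

**Corollary 2.5.** *A surface of infinite type is a blow-up of $Q$. If $X$ is rational and $\operatorname{Aut}(X)$ has infinite image in $\mathrm O(\operatorname{Pic}X)$, then $X$ is of infinite type.*

*Proof.* The first claim follows from Lemma 2.4. If $X$ is not of infinite type, it has only finitely many contractions to minimal surfaces. A subgroup of finite index in $\operatorname{Aut}(X)$ then fixes the pull-back of an ample class. This class has positive square, so its stabilizer in $\mathrm O(\operatorname{Pic}X)$ is finite. ∎

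### 2.3. Orders along curves and additive actions

Let $p>0$. Let $C$ be an irreducible curve on some model of a surface, with valuation $\nu_C$. Near a general point of $C$, choose an equation $x_1$ and a unit $x_2$ such that $dx_1,dx_2$ form a basis of the differentials. For a rational $1$-form or $2$-form, let $\nu_C$ be the least order of its coefficients with respect to $d\log x_1,d\log x_2$. For a $k$-linear operator $D$ on the function field, put
$$\nu_C(D)=\inf_{f\neq0}\bigl(\nu_C(Df)-\nu_C(f)\bigr).$$

For a vector field $v$, this is the least order of its coefficients with respect to $x_1\partial_1,x_2\partial_2$. Thus $\nu_C(v)\geq0$ means that $v$ is regular along $C$ and tangent to it. A $2$-form $\omega$ has a pole along $C$ exactly if $\nu_C(\omega)\leq0$. We have
$$\nu_C(\iota_v\omega)=\nu_C(v)+\nu_C(\omega),\qquad\nu_C(df)\geq\nu_C(f),\qquad\nu_C(\mathcal C\theta)\geq\nu_C(\theta)/p,\tag{2.1}$$
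where $\mathcal C$ is the Cartier operator and $\theta$ is a closed $1$-form. For the last inequality, write each coefficient of $\theta$ as $\sum_{0\leq i,j<p}a_{ij}^px_1^ix_2^j$. Its order is at most $p\,\nu_C(a_{00})$, and $\mathcal C$ replaces it by $a_{00}$.

Now let $\mathbb G_a$ act on $S$, with pull-back $f\mapsto\sum_iu^iD_if$. Put $v=D_1$, so that $D_i=v^i/i!$ for $i<p$. Define
$$\lambda(C)=\inf_{i\geq1}\nu_C(D_i)/i.$$

**Lemma 2.6.** *Let $E$ be the exceptional curve over $P\in S$.*

1. *If smooth curves $C_1,C_2$ with $\lambda(C_i)\geq0$ meet transversally at $P$, then $\lambda(E)\geq\lambda(C_1)+\lambda(C_2)$.*
2. *If $P$ lies on a smooth curve $C$ with $\lambda(C)\geq0$, then $\lambda(E)\geq\min\{\lambda(C)-1/p,\ \nu_E(v)\}$.*
3. *If $\lambda(E)\geq0$, then $\mathbb G_a$ fixes $P$.*

*Proof.* To show $\lambda(E)\geq\ell$, it suffices to check $\nu_E(D_ix_j)\geq1+i\ell$ for regular parameters $x_1,x_2$ at $P$. Indeed, the inequalities $\nu_E(D_if)\geq\nu_E(f)+i\ell$ pass to products and quotients by the Leibniz rule. They therefore hold for monomials and polynomials in $x_1,x_2$. They extend to $\mathcal O_P$ because $D_i\mathfrak m_P^N\subseteq\mathfrak m_P^{N-i}$.

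In (1), take $C_j=\{x_j=0\}$. Then $D_ix_j\in\mathcal O_P$ is divisible by $x_jx_1^{\lceil i\lambda(C_1)\rceil}x_2^{\lceil i\lambda(C_2)\rceil}$.

In (2), we have $\nu_E(D_ix_j)\geq i\lambda(C)$. For $i\geq p$, this is at least $1+i(\lambda(C)-1/p)$. For $i<p$, use $\nu_E(D_i)\geq i\nu_E(v)$.

In (3), every $D_i$ preserves $\mathfrak m_P$. ∎

## 3. Consequences for vector fields of rational surfaces

### 3.1. An integration criterion

**Proposition 3.1.** *Let $p>0$ and let $X$ be a blow-up of $\mathbb F_n$. Let $(x,y)$ be a basis of characters of $T$ such that $y\mapsto y+u$ defines a $\mathbb G_a$-action on $\mathbb F_n$. Suppose that $v=\partial_y$ and $w$ are vector fields on $X$ and that one of the following holds.*

1. *$w(x)=x$.*
2. *$w(x)=1$, and $xv$ is a vector field on $X$.*
3. *$w=\partial_x+(cx^{p-1}+\Phi'(x))\partial_y$, with $c\neq0$ and $\Phi\in k[x]$.*

*In (2) and (3), assume that $(x,y)$ are standard coordinates and $\operatorname{Aut}^0_X\subseteq B_n$. Then the $\mathbb G_a$-action lifts to $X$.*

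*Proof.* Let $\omega$ be the $2$-form with $\omega(w,v)=1$. It is $d\log x\wedge dy$ in (1) and $dx\wedge dy$ otherwise. It has no zeros on $X$.

Let $\mathcal B$ consist of the poles of $\omega$ on $\mathbb F_n$ and the exceptional curves of $X\to\mathbb F_n$. The former are toric curves, namely $\sigma$ and $F_\infty$ in (2) and (3). The latter are tangent to $v$ and $w$, so they are also poles of $\omega$. Hence $\kappa(C)=-\nu_C(\omega)/p$ is non-negative on $\mathcal B$. We claim that
$$\nu_C(v)\geq\kappa(C)\qquad\text{for all }C\in\mathcal B.\tag{3.1}$$
Write $\nu=\nu_C$ and use (2.1).

- In (1), $\nu(v)=\nu(d\log x)-\nu(\omega)\geq-\nu(\omega)$.
- In (2), tangency of $xv$ gives $\nu(v)\geq-\nu(x)$. Also $\nu(v)=\nu(dx)-\nu(\omega)\geq\nu(x)-\nu(\omega)$. Adding these gives $2\nu(v)\geq-\nu(\omega)$.
- In (3), the closed form $\theta=\iota_w\omega=d(y-\Phi)-cx^{p-1}dx$ has $\nu(\theta)\geq\nu(\omega)$ and $\mathcal C\theta=-c^{1/p}dx$. Thus $\nu(dx)\geq\nu(\omega)/p$, and $\nu(v)\geq-(1-1/p)\nu(\omega)$.

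This proves (3.1).

We now show, one blow-up at a time, that the action lifts and that $\lambda\geq\kappa$ on $\mathcal B$. For a toric curve $C$, the valuation is monomial and $D_i$ multiplies a monomial by a scalar multiple of $y^{-i}$. Hence $\lambda(C)\geq-\nu_C(y)=\nu_C(v)\geq\kappa(C)$.

On each intermediate surface, the curves of $\mathcal B$ form the polar locus of $\omega$, which has simple normal crossings. The next center lies on this locus, since its exceptional curve $E$ is a pole. If the center is a node $C_1\cap C_2$, then $\kappa(E)=\kappa(C_1)+\kappa(C_2)$. If it lies on a single component $C$, then $\kappa(E)=\kappa(C)-1/p$. In both cases, Lemma 2.6 and (3.1) give $\lambda(E)\geq\kappa(E)\geq0$, so the center is fixed. ∎

### 3.2. Proof of Main Theorem (A)

Suppose that $\operatorname{Aut}^0_X$ is finite. Then $\rho(X)\geq3$, and we may assume $\operatorname{Aut}^0_X\subseteq B_n$. Write
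$$\mathfrak g=H^0(X,T_X)=\mathfrak u\oplus\mathfrak t,$$
with $\mathfrak u$ unipotent and $\mathfrak t\subseteq\operatorname{Lie}T$. On a toric surface, the common zeros of $\operatorname{Lie}T$ are fixed by $T$. As $T$ does not lift to $X$, either $\mathfrak t=0$ or $\mathfrak t$ is spanned by
$$h=\alpha x\partial_x+\gamma y\partial_y,\qquad\alpha,\gamma\in\mathbb F_p.$$
Put $\mathfrak v=\mathfrak g\cap k[x]\partial_y$. Either $\mathfrak u=\mathfrak v$, or $\mathfrak u=\mathfrak v\oplus kw$ with
$$w=\partial_x+R(x)\partial_y,\qquad w^p=R^{(p-1)}(x)\partial_y.$$

*Step 1: if $\mathfrak v\neq0$ and $\mathfrak t\neq0$, then $\alpha=0$.* Otherwise, all centers lie over $x=0$ and $x=\infty$. Choose $x^jR_0(x)\partial_y\in\mathfrak v$ with $R_0(0)\neq0$. The field $x^j\partial_y$ is regular on $\mathbb F_n$, and $1/R_0$ is regular along those two fibers. Hence $x^j\partial_y\in\mathfrak g$. Proposition 3.1(1), applied to $h/\alpha$ and the coordinates $(x,y/x^j)$, gives a $\mathbb G_a$-action on $X$, a contradiction.

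If $\mathfrak u=\mathfrak v$, it follows that $\mathfrak g$ is $\mathfrak v$, $\mathfrak v\oplus k\,y\partial_y$ or $\mathfrak t$. These appear in Table 1. From now on, assume $w\in\mathfrak g$, so that all centers lie over $x=\infty$.

*Step 2: $\mathfrak v\subseteq k\partial_y$ and $w^p=0$.* If $0\neq R_0\partial_y\in\mathfrak v$ and $\deg R_1\leq\deg R_0$, then $R_1/R_0$ is regular along $F_\infty$, so $R_1\partial_y\in\mathfrak v$. Proposition 3.1(2) therefore shows $\mathfrak v\subseteq k\partial_y$.

In particular, $R^{(p-1)}$ is constant. Thus $R=cx^{p-1}+\Phi'$ with $\deg\Phi\leq n+1$, and $w^p=-c\,\partial_y$. Proposition 3.1(3) forces $c=0$.

If $\mathfrak t=0$, the Frobenius kernel is now $\alpha_p$ or $\alpha_p^2$.

*Step 3: if $\mathfrak t\neq0$, then $\gamma=0$.* Choose $w$ to be an eigenvector of $\operatorname{ad}h$. Then we can choose $\Phi$ with $h(\Phi)=\gamma\Phi$. In the coordinates $x$ and $z=y-\Phi(x)$,
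$$w=\partial_x,\qquad h=\alpha x\partial_x+\gamma z\partial_z.$$
Blow up the fixed point $O$ if it is not already a center. This does not change $\operatorname{Aut}^0_X$, and now $X$ dominates $\mathbb F_{n+1}$, on which $(x,z)$ are standard coordinates. If $\gamma\neq0$, Proposition 3.1(1) applies to $h/\gamma$ and the coordinates $(z,x)$, a contradiction.

So $\gamma=0$ and $\alpha\neq0$. By Step 1, $\mathfrak v=0$, and the Frobenius kernel is $\alpha_p\rtimes\mu_p$.

*Existence.* The entries with $n=0$ are covered by (B). Let $n\geq1$. On $\mathbb F_{n-1}$, blow up $O$, the point $(1,\infty)$, and the first $N$ successive points on the curve $C=\{xy^p=1\}$ at its smooth point $(0,\infty)$.

The stabilizer of these centers consists of maps $(x,y)\mapsto(x,cy+R(x))$, and it preserves the subscheme of $C$ of length $N$ at $(0,\infty)$. These stabilizers decrease with $N$, so they are eventually constant and then preserve $C$. Conversely, a map of this form that preserves $C$ fixes all centers. Preserving $C$ means $c^p=1$ and $R^p=0$. Thus $\operatorname{Aut}^0_X=\alpha_p^n\rtimes\mu_p$ for large $N$.

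This group acts on the exceptional curve over $(1,\infty)$ by scaling with $c^{\pm1}$. Blowing up a general point of that curve leaves $\alpha_p^n$. ∎

### 3.3. The list in Main Theorem (B)

**Proposition 3.2.** *If $X$ is of infinite type, then $G=\operatorname{Aut}^{\rm ct}_X$ is a finite subgroup scheme of $\mathbb G_a\rtimes\mathbb G_m$ with $\dim\operatorname{Lie}G\leq1$.*

*Proof.* The conclusion passes to subgroup schemes, so we may assume that $X$ contains infinitely many $(-1)$-curves. By Corollary 2.5, $X$ is a blow-up of $Q$ and $G\subseteq B_0$.

Suppose that $v_i=a_i(x)\partial_x+b_i(y)\partial_y$, for $i=1,2$, are linearly independent vector fields on $X$. Both are tangent to every $(-1)$-curve, so $v_1\wedge v_2=0$. That is, $a_1(x)b_2(y)=a_2(x)b_1(y)$. Linear independence then forces $b_1=b_2=0$, up to exchanging the factors.

Consequently, some non-zero combination $v$ vanishes along a general fiber $F$ of $x$. On almost every $(-1)$-curve $E$, it restricts to a non-zero section of $T_E$ vanishing on $E\cap F$. So $E.F\leq2$, which contradicts Lemma 2.4(1). Hence $\dim\operatorname{Lie}G\leq1$.

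If $G$ contained $\mathbb G_a$ or $\mathbb G_m$, almost all $(-1)$-curves would be orbit closures. These have bounded bidegree on $Q$, again contradicting Lemma 2.4(1). So $G$ is finite.

If $G$ does not act faithfully on a $(-1)$-curve $E$, then the kernel has a non-trivial $k$-point or a non-zero Lie algebra. Thus $E$ lies in the fixed locus of one of finitely many non-trivial automorphisms, or in the zero locus of a generator of $\operatorname{Lie}G$. Hence $G$ acts faithfully on some $E$.

Contracting $E$ to a point $P$ identifies $E$ equivariantly with the space of lines in $T_P$. Since $G\subseteq B_0$, one of these lines is invariant. So $G$ embeds in the stabilizer of a point in $\operatorname{PGL}_2$. ∎

**Discussion 3.3.** Up to conjugation, such a group scheme is
$$G_{A,m}=\{t\mapsto\zeta t+u\ :\ \zeta^m=1,\ A(u)=0\},$$
where $A$ is a monic additive polynomial of degree $d$ with $A(\zeta t)=\zeta^dA(t)$ for $\zeta\in\mu_m$. Here $m$ may be divisible by $p$. In that case, the bound on the Lie algebra forces $A$ to have a linear term. Then $m\mid d-1$, and since $d$ is a power of $p$, we get $d=1$. So these group schemes are exactly the entries of Table 2, and $\gcd(m,d)=1$ in all cases.

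## 4. Strategy and proof of Main Theorem (B)

It remains to construct the surfaces. The construction will also prove Theorem 1.1 and the upper bounds in Theorem 1.2.

**Notation 4.1.**

- $\mathbb G$ is $\mathbb G_a$ or $\mathbb G_m$, with group law $*$ and neutral element $e$. We put $\partial=\mathbb P^1\setminus\mathbb G$.
- $(s,t)$ and $(s',t')$ are coordinates on $\mathbb G^2$, and $\delta\geq2$. For $\mathbb G_a$, we require $(s',t')=(s+H(t),t)$ with $H$ a polynomial of degree $\delta$. For $\mathbb G_m$, both are bases of characters, and $t$ has exponent $\pm\delta$ in $s'$.
- $Q$ and $Q'$ are the corresponding compactifications $\mathbb P^1\times\mathbb P^1$. The surface $Y$ is a common blow-up, and $c=\rho(Y)-2$.
- $\Sigma\supseteq\partial$ is a finite set containing the $s$-coordinates of all centers of $Y\to Q$. We choose $\Sigma'$ in the same way for $Q'$.
- For non-constant rational functions $r,r'$ in one variable, we put
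$$\tau(s,t)=(s,\ t*r(s)),\qquad\tau'(s',t')=(s',\ t'*r'(s')).$$
- $\Pi=r^{-1}(\partial)$ and $\Pi'=r'^{-1}(\partial)$. The integer $j$ is the largest multiplicity in the divisors $r^*\partial$ and $r'^*\partial$.

The relation between the two coordinate systems is symmetric. The function $s$ has degree $\delta$ on a general fiber of $s'$. At each point of $\mathbb G\times\partial\subset Q'$, it takes a value in $\partial$ with multiplicity $\delta$.

**Strategy 4.2.**

1. Choose $r,r'$ of degree at least $3$ such that $r-e$ and $r'-e$ vanish to order at least $N$ on $\Sigma$ and $\Sigma'$, respectively, where
$$\delta(N-c)\geq2j.\tag{4.1}$$
2. Let $X$ be the blow-up of $Y$ in the base points of $\tau$ and $\tau'$. Then $f=\tau'^{-1}\tau^{-1}\tau'\tau$ is an automorphism of $X$ of positive entropy.
3. Suppose that $Y\to Q$ and $Y\to Q'$ are morphisms of $G$-surfaces, that $G$ commutes with $\tau$ and $\tau'$, and that it preserves each fiber of $s$ over $\Pi$ and of $s'$ over $\Pi'$. Then $X$ is a $G$-surface, and $G$ commutes with $f$.

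*Proof of validity of Strategy 4.2.*

*Base points.* Let $I$ be the ideal of $\Sigma\times\mathbb P^1\subset Q$. The map $\tau$ is an automorphism of $Q\setminus s^{-1}(\Pi)$, and $\tau\equiv\mathrm{id}\bmod I^N$. Since $N>c$, Lemma 2.3 shows that it lifts to an automorphism of $Y\setminus s^{-1}(\Pi)$ with
$$\tau\equiv\mathrm{id}\bmod(I\mathcal O_Y)^{N-c}.\tag{4.2}$$

The sets $\Pi$ and $\Sigma$ are disjoint. So the base points $\Lambda^\pm$ of $\tau^{\pm1}$ on $Y$ are those on $Q$, and they lie over $\Pi\times\partial$. Near a point of $\Pi$ of multiplicity $i$, the map $\tau$ is given by a $2\times2$ matrix with a unit entry. Its determinant has order $2i$ for $\mathbb G_a$ and order $i$ for $\mathbb G_m$. This order is the number of base points of $\tau^{\pm1}$ in that fiber, and it is at most $2j$. The same statements hold for the base points $\Lambda'^\pm$ of $\tau'^{\pm1}$.

*Regularity of $f$.* Let $P\in\Pi'\times\partial$. Then $I\mathcal O_P\subseteq\mathfrak m_P^\delta$, so (4.1) and (4.2) give $\tau\equiv\mathrm{id}\bmod\mathfrak m_P^{2j}$. By Lemma 2.3, $\tau$ fixes every chain of $2j$ infinitely near points starting at $P$. Thus $\tau$ fixes each point of $\Lambda'^\pm$. Symmetrically, $\tau'$ fixes each point of $\Lambda^\pm$.

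Write $X^{\epsilon\epsilon'}$ for the blow-up of $Y$ in $\Lambda^\epsilon\cup\Lambda'^{\epsilon'}$. A birational map identifies the blow-up of its base points with the blow-up of those of its inverse. We therefore obtain isomorphisms
$$X=X^{++}\xrightarrow{\ \tau\ }X^{-+}\xrightarrow{\ \tau'\ }X^{--}\xrightarrow{\ \tau^{-1}\ }X^{+-}\xrightarrow{\ \tau'^{-1}\ }X^{++},$$
whose composition is $f$.

*Entropy.* For non-constant rational functions $x,y$, let $\langle x,y\rangle$ be the intersection number of their fibers on a model where both are morphisms. It is invariant under automorphisms of $k(X)$ over $k$. We have
$$\langle s,s'\rangle=\delta,\qquad\langle s',\tau^*s'\rangle\geq\delta^2\deg r\geq5\delta.\tag{4.3}$$
Indeed, $r(s)$ has degree $\delta\deg r$ on a general fiber of $s'$. For $\mathbb G_m$, we have $\tau^*s'=s'r(s)^{\pm\delta}$. For $\mathbb G_a$, we have $\tau^*s'=s+H(t+r(s))$, and all poles of $r(s)$ occur at finite $t$. The bound also holds for $\tau^{-1}$, and with the two coordinate systems exchanged.

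By the Hodge index theorem, the Gram determinant of four isotropic classes is at most zero. This determinant equals
$$-(a_1+a_2+a_3)(-a_1+a_2+a_3)(a_1-a_2+a_3)(a_1+a_2-a_3),$$
where $a_i\geq0$ and the $a_i^2$ are the products of intersection numbers for the three pairings of the classes. Hence the $a_i$ satisfy the triangle inequality. This is Ptolemy's inequality.

Write $f^*=\varphi_1\varphi_2\varphi_3\varphi_4$, with factors $\tau^*,\tau'^*$ and their inverses, and extend the sequence $(\varphi_n)$ periodically. Put $y_n=s$ for odd $n$ and $y_n=s'$ for even $n$, so that $\varphi_n$ fixes $y_n$. The functions $x_n=\varphi_1\cdots\varphi_n(y_n)$ satisfy $\langle x_n,x_{n+1}\rangle=\delta$ and $\langle x_{n-1},x_{n+1}\rangle\geq5\delta$ by (4.3).

Let $u_n=\langle x_0,x_n\rangle^{1/2}$. Ptolemy's inequality for $x_0,x_{n-1},x_n,x_{n+1}$ gives
$$u_{n+1}\geq\sqrt5\,u_n-u_{n-1}.$$
Since $u_0=0<u_1$, induction yields $u_{n+1}\geq(\sqrt5-1)u_n$. As $x_{4n}=(f^n)^*s'$, the powers of $f^*$ on $\operatorname{Pic}(X)$ grow exponentially.

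*Equivariance.* The maps $\tau^{-1}$ and $\tau'^{-1}$ contract only fibers over $\Pi$ and $\Pi'$. So (3) follows from Lemma 2.2. ∎

### 4.1. Prescribing the group scheme

Let $G=G_{A,m}$ be as in Discussion 3.3. Choose $\ell\geq3$ prime to $m$ and invertible in $k$. Take $\mathbb G=\mathbb G_a$ and $H=A^\ell$, so that $\delta=d\ell$ is prime to $m$. Let $G$ act on $Q$ by
$$(s,t)\mapsto(\zeta^\delta s,\ \zeta t+u).$$
Since $H(\zeta t+u)=\zeta^\delta H(t)$, it acts on $Q'$ by the same formula.

Let $Y$ be the minimal resolution of $Q\dashrightarrow Q'$. This map and its inverse contract only the curve $t=\infty$, and their base points lie over $(\infty,\infty)$. So $Y$ is a $G$-surface by Lemma 2.2, and we can take $\Sigma=\Sigma'=\{\infty\}$. Choose $N$ large with $N\delta\equiv-1\pmod m$, and put
$$r(s)=s^{-N},\qquad r'(s')=s'^{-N-m}.$$
Here $j=N+m$, and (4.1) holds for large $N$ because $\delta\geq3$. The congruence ensures that $G$ commutes with $\tau$ and $\tau'$. Also, $G$ preserves $s=0$ and $s'=0$. Strategy 4.2 thus gives a $G$-surface $X$ with an automorphism of positive entropy commuting with $G$.

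**Proposition 4.3.** *We have $\operatorname{Aut}^{\rm ct}_X=G$.*

*Proof.* Let $g$ be a point of $\operatorname{Aut}^{\rm ct}_X$ with values in any $k$-algebra. Each of the pairs
$$(s,t),\qquad(s',t),\qquad(s,\ t+s^{-N}),\qquad(s',\ t+s'^{-N-m})$$
defines a birational morphism $X\to\mathbb P^1\times\mathbb P^1$ whose centers include $(0,\infty)$ and $(\infty,\infty)$. By Lemma 2.1, $g$ scales the first entry of each pair and acts affinely on the second.

Write $g^*s=as$ and $g^*t=\zeta t+u$. The second pair gives $g^*s'=as'$ and $H(\zeta t+u)=aH(t)$, so $a=\zeta^\delta$. The last two pairs give $\zeta=a^{-N}=a^{-N-m}$. Hence $a^m=1$ and $\zeta^m=1$.

The monic polynomials $\zeta^{-d}A(\zeta t+u)$ and $A(t)$ have the same $\ell$-th power. As $\ell$ is invertible, they are equal. Setting $t=0$ gives $A(u)=0$, so $g\in G$. ∎

This completes the proof of the Main Theorem.

### 4.2. Prescribing the vector field

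**Discussion 4.4.** Suppose that $Y$ is a $G$-surface, where $G\subset\mathbb G^2$ acts by translations and leaves $s$ and $s'$ invariant. Then the hypotheses of Strategy 4.2(3) hold for all $r,r'$. Take $N=c+2=\rho(Y)$ and
$$r(s)=e+\frac{\prod_{\gamma\in\Sigma\setminus\{\infty\}}(s-\gamma)^N}{R(s)},$$
where $R$ is a general polynomial of degree $N|\Sigma|$. Choose $r'$ in the same way. Then $j=1$, so Strategy 4.2 applies. The map $\tau$ has $2N|\Sigma|$ base points, and therefore
$$\rho(X)=\rho(Y)\,(1+2|\Sigma|+2|\Sigma'|).\tag{4.4}$$

*Proof of Theorem 1.1.* After scaling, $v$ generates an action of $G=\mu_p$ or $G=\alpha_p$. Vector fields on rational surfaces have zeros, since $c_2>0$. After blowing up zeros, we may assume that $S$ dominates $\mathbb F_n$ and that $G\subset B_n$. Choose coordinates $(s,t)$ as follows.

- If $G=\mu_p$, we may assume $G\subset T$. Take a basis of characters with $s$ trivial on $G$.
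- If $G=\alpha_p$ and $v=R(x)\partial_y$, take $(s,t)=(x,\ y/R(x))$.
- Otherwise, $v^p=0$ gives $v=\partial_x+\Phi'(x)\partial_y$ up to a scalar. Take $(s,t)=(y-\Phi(x),\ x)$.

In each case, $G$ acts on $Q$ through translations of $t$ in $\mathbb G_m$ or $\mathbb G_a$. The map $Q\dashrightarrow\mathbb F_n$ contracts only toric curves, only fibers of $s$, or only $t=\infty$, respectively. These curves are $G$-stable, so $S$ is equivalent to $Q$.

Put $t'=t$, and $s'=st^p$ or $s'=s+t^p$. By Lemma 2.2, $Q'$ is also equivalent to $Q$. Apply Discussion 4.4 to a $G$-surface $Y$ dominating $S$, $Q$ and $Q'$. The resulting automorphism commutes with $G$, so it preserves $v$. ∎

### 4.3. Picard numbers

*Proof of Theorem 1.2.*

*Upper bounds.* For $\alpha_p$, take $s'=s+t^p$ and let $Y$ be the minimal resolution of $Q\dashrightarrow Q'$. Then $\rho(Y)=2p+2$ and $|\Sigma|=|\Sigma'|=1$. Formula (4.4) gives $\rho(X)=10p+10$.

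For $\mu_p$, let $\ell=\lfloor\log_2p\rfloor+1$. Start with a basis of characters and perform $\ell$ steps, each replacing one basis element by the product of both. The resulting bases contain $2^\ell+1>p+1$ pairwise non-proportional primitive characters. Two of them, $s$ and $s'$, are proportional modulo $p$. They are therefore trivial on a common $\mu_p$, and $\delta$ is a positive multiple of $p$.

Each step is a map with two base points. So the toric minimal resolution of $Q\dashrightarrow Q'$ has $\rho(Y)\leq4\ell+2$. With $|\Sigma|=|\Sigma'|=2$, formula (4.4) gives $\rho(X)\leq36\ell+18$.

*Lower bound for $\alpha_p$.* Let $X$ be of infinite type. It is a blow-up of $Q$ with first center $O$, and hence a blow-up of $\mathbb P^2\supset\mathbb A^2$. The group $\alpha_p\subset B_0$ lies in a group $\mathbb G_a$ of translations along a line, with vector field $v$. All centers lie over the line $L$ at infinity, and $\lambda(L)\geq1$.

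We claim that after $i\leq p$ blow-ups, $\mathbb G_a$ still acts and each component $C$ over $L$ is of one of two kinds:

- $\lambda(C)\geq1-i/p$;
- $\lambda(C)\geq0$, the curve $C$ meets just one other component, that component is of the first kind, and their intersection is the only zero of $v$ on $C$.

Assume this for some $i<p$. If the next center is a node, its exceptional curve $E$ is of the first kind by Lemma 2.6(1). Otherwise, the center lies on a curve of the first kind, and Lemma 2.6(2) applies. If $\nu_E(v)\geq1$, then $E$ is of the first kind. If $\nu_E(v)=0$, the linear part of $v$ at the center is non-zero and nilpotent. Then $v$ has a single zero on $E$, and $E$ is of the second kind. In all cases $\lambda(E)\geq0$, which proves the claim.

Since $\mathbb G_a$ does not lift to $X$, we get $\rho(X)-1\geq p+1$.

*Lower bound for $\mu_p$.* Factor $X\to Q$ into blow-ups $X_{i+1}\to X_i$, with $X_0=Q$, and assume $\mu_p\subset T$. Let $X_i$ be the last surface to which $T$ lifts. The next center lies in a one-dimensional orbit, whose stabilizer is a subgroup $\Gamma\cong\mathbb G_m$ containing $\mu_p$.

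The weights of $\Gamma$ on $Q$ have absolute value at most $2^i$. Blowing up a fixed point at most doubles the largest weight at fixed points. So if $\Gamma$ lifts to $X_l$, its weights there are bounded by $2^{i+l}$.

If $2^{i+l}<p$, then $\Gamma$ and $\mu_p$ have the same fixed locus on $X_l$. Indeed, both loci are smooth [CGP, Proposition A.8.10(2)]. Every component of the larger one is complete and $\Gamma$-stable, so it contains a $\Gamma$-fixed point, where the two tangent spaces agree. Since $\Gamma$ does not lift to $X$, we conclude that $p\leq2^{i+l}$ for some $i,l\leq\rho(X)-3$. ∎

### 4.4. Proofs of the corollaries

*Proof of Corollary 1.3.* By the Hodge index theorem, an automorphism of positive entropy fixes no non-zero nef class. So $X$ has Kodaira dimension at most zero, and its Albanese image is not a curve. Hence $X$ is rational, or a blow-up of an abelian, K3 or Enriques surface.

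The rational case is Main Theorem (B). A non-trivial blow-up of an abelian surface has no vector fields. K3 surfaces have none [RS], and Enriques surfaces have at most one up to scalars [CDL, Section 1.4]. ∎

*Proof of Corollary 1.4.* Suppose that $f$ has zero entropy and infinite order on $\operatorname{Pic}(X)$. By Gizatullin's theorem [Giz], $f$ preserves an elliptic fibration. It descends to the relatively minimal model $Z$ and has infinite order on $\operatorname{Pic}(Z)$.

The surface $Z$ has a vector field. By [Sta, Main Theorem], its reducible fibers are of type $\mathrm I_0^*+\mathrm I_0^*$, $\mathrm{IV}^*+\mathrm{IV}$, $\mathrm{III}^*+\mathrm{III}$ or $\mathrm{II}^*$. In each case, the fiber components span $F^\perp$ over $\mathbb Q$, where $F$ is the fiber class. A power of $f$ therefore fixes $F^\perp$ pointwise. Since $F$ is isotropic, this power acts trivially on $\operatorname{Pic}(Z)$, a contradiction. ∎
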